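\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\chr}{char}
\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Symbolic Rees algebras of Gorenstein monomial curves}
\author{Claude}
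\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, we show that Gorenstein monomial curves with a non-Noetherian symbolic Rees algebra exist exactly in embedding dimensions at least four. One of them is $(t^7,t^{11},t^{12},t^{17})$. Over an arbitrary field, we construct such curves in every embedding dimension at least seven.
\end{abstract}

\maketitle

\section{Introduction}

We consider Cowsik's question on the finite generation of symbolic Rees algebras for Gorenstein monomial curves.

Let $k$ be a field and let $\nn=(n_1,\dots,n_e)$ be positive integers with greatest common divisor $1$. The kernel $\pp=\pp(\nn)$ of the map $k[z_1,\dots,z_e]\to k[t]$, $z_i\mapsto t^{n_i}$, is the ideal of a monomial curve. Its symbolic Rees algebra is $R_s(\pp)=\bigoplus_{m\ge0}\pp^{(m)}$. Cowsik \cite{Cow} asked whether such algebras are Noetherian for all prime ideals, having observed that a positive answer makes a curve a set-theoretic complete intersection. Roberts \cite{Rob} gave a counterexample, and Goto, Nishida and Watanabe \cite{GNW} found the first monomial ones, in three variables and characteristic zero.

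Cutkosky \cite{Cut} related the problem to the blow-up of the weighted projective plane $\PP(n_1,n_2,n_3)$ at a general point. This point of view led to the examples of Gonz\'alez and Karu \cite{GK}, to the criterion of Inagawa and Kurano \cite{IK}, and to Kurano's example of multiplicity five \cite{Ku26}. Examples with more weights appear in \cite{GK19,He}. In positive characteristic, Sannai and Tanaka \cite{ST} constructed a prime counterexample in twelve variables, and Kurano \cite{Ku25} found a lattice ideal, not prime, which is a counterexample in every characteristic other than $2$ and $3$.

The curve is Gorenstein exactly when the semigroup $\langle n_1,\dots,n_e\rangle$ is symmetric \cite{Kunz}. For $e\le3$ it is then a complete intersection \cite{Her}, so $\pp^{(m)}=\pp^m$ and $R_s(\pp)$ is Noetherian. For $e=4$, Bresinsky \cite{Br75} determined the equations and proved that the curve is a set-theoretic complete intersection \cite{Br79}, as a Noetherian symbolic Rees algebra would imply. Noetherianity is also the extra hypothesis under which Grifo, Huneke and Mukundan \cite{GHM} prove expected resurgence for Gorenstein ideals in characteristic zero. We know of no earlier Gorenstein monomial curve for which it fails. Our main result is:

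\begin{theorem}\label{main}
Let $k$ be a field.
\begin{enumerate}
\item Suppose $\chr k=0$. There is a Gorenstein monomial curve of embedding dimension $e$ with non-Noetherian symbolic Rees algebra if and only if $e\ge4$. For each $e\geq4$ there are infinitely many.
\item In any characteristic, there are infinitely many such curves for each $e\ge7$.
\item For each $e\ge14$, the exponents of these curves can be chosen independently of $k$.
\end{enumerate}
\end{theorem}

We do not decide the cases $e=4,5,6$ in positive characteristic.

For $e=4$ we give a numerical condition in Bresinsky's parameters. Take positive integers $a_i,b_i$, indexed by $i\in\Z/4$, and put
\begin{equation}\label{weights}
c_i=a_i+b_i,\qquad n_i=c_{i+1}c_{i+2}a_{i+3}+a_{i+1}b_{i+2}b_{i+3}.
\end{equation}
By \cite{Br75}, every symmetric semigroup of embedding dimension four that is not a complete intersection has generators of this form. Define
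\begin{equation}\label{slopes}
s_L=\frac{c_2}{a_2},\quad s=\frac{a_1b_3}{a_1b_3+c_1a_3},\quad s_R=-\frac{a_1a_4+c_1b_4}{a_4b_1},\quad w=\frac1{s_L-s}+\frac1{s-s_R}.
\end{equation}

\begin{theorem}\label{four}
Let $\chr k=0$, and let $\nn$ be given by \eqref{weights}, with $\gcd(\nn)=1$. Assume that
\begin{enumerate}
\item $b_2<a_2$,
\item $w\le1$,
\item $\dfrac{c_1}{a_1}\,sw+\dfrac{c_1}{b_1(s-s_R)}\le1$.
\end{enumerate}
Then $\pp(\nn)$ is a Gorenstein prime of height three with five generators, and $R_s(\pp(\nn))$ is not Noetherian.
\end{theorem}

\begin{corollary}\label{density}
The tuples $(a_i,b_i)\in\{1,\dots,B\}^8$ to which Theorem \ref{four} applies have positive lower density as $B\to\infty$.
\end{corollary}

\begin{example}\label{seven}
Take $(a_i)=(1,2,1,1)$ and $(b_i)=(1,1,1,h)$, so that
\[\nn=(2h+6,\ 3h+2,\ 4h+5,\ 7).\]
Here $s_L=3/2$, $s=1/3$ and $s_R=-2h-1$. Hence $w=\frac67+\frac3{6h+4}$, and the left side of (iii) is $\frac47+\frac4{3h+2}$. Both are less than $1$ for $h\ge3$. The theorem therefore applies whenever $h\ge3$ and $h\not\equiv4\pmod7$. For $h=3$ the semigroup is $\langle7,11,12,17\rangle$, and
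\[\pp=(z_1^2-z_3z_4,\ \ z_2^3-z_1z_4^3,\ \ z_3^2-z_1z_2^2,\ \ z_4^4-z_2z_3,\ \ z_1z_3-z_2^2z_4).\]
\end{example}

In arbitrary characteristic we show that certain initial generators force non-Noetherianity, whatever large generators follow them.

\begin{theorem}\label{stable}
Let $(n_1,n_2,n_3,n_4;N)$ be one of
\[(47,231,448,1056;\,1848)\ \text{ with }\chr k\ne2,\qquad(29,95,180,342;\,570)\ \text{ with }\chr k\ne3,7.\]
Let $c\ge1$ and $e\ge4$. Suppose that $\nn'=(cn_1,\dots,cn_4,n_5,\dots,n_e)$ has greatest common divisor $1$ and that $n_j>cN$ for all $j\ge5$. Then $R_s(\pp(\nn'))$ is not Noetherian.
\end{theorem}

\begin{example}\label{doubles}
We will see that the semigroups
\begin{align*}
&\langle94,\,462,\,896,\,2112,\,b,\,b+840,\,b+2858\rangle,&&b>3696\text{ odd},\\
&\langle58,\,190,\,360,\,684,\,b,\,b+150,\,b+776\rangle,&&b>1140\text{ odd},
\end{align*}
are symmetric of embedding dimension seven. By Theorem \ref{stable} with $c=2$, the first family has non-Noetherian symbolic Rees algebras when $\chr k\ne2$, and the second when $\chr k=2$.
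\end{example}

Section \ref{criterion} gives a criterion (Theorem \ref{general}) which reduces the problem for four weights to a plane triangle. Section \ref{triangles} supplies the triangles, first in characteristic zero and then in any characteristic. In Section \ref{bres} we realize the first kind on Bresinsky's curves and prove Theorem \ref{four} and Corollary \ref{density}. In Section \ref{anychar} we realize the second kind, prove Theorem \ref{stable} and verify Example \ref{doubles}.

Section \ref{comparison} compares our curves with earlier examples. In Section \ref{application} we apply gluing of semigroups to complete the proof of Theorem \ref{main}.

\section{Weighted projective spaces and obstructed triangles}\label{criterion}

Grade $k[z_1,\dots,z_e]$ by $\deg z_i=n_i$, and let $\one=(1,\dots,1)$. In the torus $\mathbb G_m^e$, the ideal $\pp$ defines a smooth subgroup under which every form is semi-invariant. Consequently
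\begin{equation}\label{order}
\text{a form lies in $\pp^{(m)}$ if and only if it vanishes to order at least $m$ at $\one$.}
\end{equation}
The algebra $R_s(\pp)$ is bigraded by the degree $D$ and the symbolic exponent $m$. It is Noetherian if and only if it is finitely generated over $k$. By \eqref{order} this is unaffected by field extension, so we take $k$ algebraically closed from now on.

For rational numbers $s_R<s<s_L$, consider the triangle
\[\Delta=\{(i,l)\in\R^2:\ l\ge si,\ \ l\le s_Li,\ \ l-s\le s_R(i-1)\}.\]
Its lower side joins $(0,0)$ to $(1,s)$. Put $w=1/(s_L-s)+1/(s-s_R)$, so that $\Delta$ has area $1/(2w)$. We identify a lattice point $(i,l)$ with the monomial $x^iy^l$.

\begin{defi}\label{obstructed}
The triangle $\Delta$ is \emph{obstructed} over $k$ if $w\le1$ and the following holds whenever $m>0$ and $m\Delta$ is a lattice triangle: every Laurent polynomial supported in $m\Delta$ and vanishing to order at least $m$ at $(1,1)$ is divisible by $y-1$.
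\end{defi}

\begin{notation}\label{setup}
Let $\nn=(n_1,\dots,n_4)$, and let $v,v_x,v_y$ be a basis of $M=\{u\in\Z^4:u\cdot\nn=0\}$. Write $v=v^+-v^-$ with $v^\pm\in\NN^4$ of disjoint support. Assume that the image of $\R^4_{\ge0}$ in $\R^4/\R v$ is defined by $\phi_0,\phi_L,\phi_R\ge0$, for linear forms that vanish on $v$ and satisfy
\[\phi_0(iv_x+lv_y)=l-si,\quad\phi_L(iv_x+lv_y)=s_Li-l,\quad\phi_R(iv_x+lv_y)=s_Ri-l.\]
The form
\[\Phi=\frac{\phi_0+\phi_L}{s_L-s}+\frac{\phi_0+\phi_R}{s-s_R}\]
vanishes on $M$. Hence $\Phi(u)=u\cdot\nn/N$ for some positive rational number $N$. In the coordinates $(i,l)$, the simplex $\{u\in\R^4_{\ge0}:u\cdot\nn=D\}$ projects onto a translate of $(D/N)\Delta$.
\end{notation}

The next theorem lifts a nef divisor from a surface cut out by an equation of small degree. This method is due to He \cite[Thm.~2.1]{He}. We give a direct proof, valid over any field, and add a statement about further weights.

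\begin{theorem}\label{general}
In the setting of Notation \ref{setup}, suppose that $\Delta$ is obstructed and $\Phi(v^+)\le1$.
\begin{enumerate}
\item The algebra $R_s(\pp(\nn))$ is not Noetherian.
\item Suppose also that $w=1$. Let $\nn'=(cn_1,\dots,cn_4,n_5,\dots,n_e)$ have greatest common divisor $1$, with $n_j>cN$ for $j\ge5$. Then $R_s(\pp(\nn'))$ is not Noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=\{z\in\mathbb G_m^4:z^v=1\}$, and choose $\zeta\in V$ with $\zeta^{v_y}=1$ and $\zeta^{v_x}\ne1$. We first prove three statements about forms $F$ in $z_1,\dots,z_4$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $F$ has degree $Nm>0$ and $F|_V$ vanishes to order at least $m$ at $\one$, then $F(\zeta)=0$.
\item For each rational $\epsilon>0$ there are $m>0$ and $F\in\pp^{(m)}$ of degree $(N+\epsilon)m$ with $F(\zeta)\ne0$.
\item If $w=1$, if $F$ has degree $D$, and if $F|_V\ne0$ vanishes to order $m$ at $\one$, then $D\ge Nm$.
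\end{enumerate}

For (a), replace $F$ by a power so that every $n_i$ divides $Nm$. The vertices of the projected simplex are then images of pure powers of variables. Divide $F|_V$ by the monomial at the left vertex. We obtain a Laurent polynomial in $x=z^{v_x}$ and $y=z^{v_y}$, supported in the lattice triangle $m\Delta$ and of order at least $m$ at $(1,1)$. It is divisible by $y-1$, so it vanishes at $\zeta$.

Let $X=\PP(\nn)$, and let $H$ be the $\mathbb Q$-divisor class of $\mathcal O_X(1)$. Let $(X_\Delta,H_\Delta)$ be the polarized toric surface of $\Delta$. We write $\one$ also for the identity points of $X$ and $X_\Delta$. By Notation \ref{setup}, the inclusion of the image of $V$ in $X$ extends to a morphism $X_\Delta\to X$ that pulls $NH$ back to $H_\Delta$.

Let $C\subset X_\Delta$ be the closure of $\{y=1\}$. Then $H_\Delta\cdot C=1$ and $H_\Delta^2=1/w$. Since $X_\Delta$ has Picard number one, $C\equiv wH_\Delta$. We claim that
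\begin{equation}\label{sesh}
H_\Delta\cdot Z\ge\mult_\one Z\quad\text{for every irreducible curve }Z\subset X_\Delta.
\end{equation}
Equality holds for $Z=C$. For $Z\ne C$ we have $H_\Delta\cdot Z\ge C\cdot Z\ge\mult_\one Z$, because $w\le1$. If $w=1$, then $H_\Delta^2=1$, and (c) follows by applying \eqref{sesh} to the components of the divisor of $F|_V$.

Now let $Z\subset X$ be an irreducible curve through $\one$. If the binomial $z^{v^+}-z^{v^-}$ does not vanish on $Z$, then $NH\cdot Z\ge\mult_\one Z$, since this binomial has degree $N\Phi(v^+)\le N$. If it does vanish on $Z$, the same inequality follows from \eqref{sesh}. Thus $NH-E$ is nef on $\Bl_\one X$, where $E$ is the exceptional divisor. The class $NH-\eta E$ is ample for small $\eta>0$, so $(N+\epsilon)H-E$ is ample for every $\epsilon>0$. A suitable multiple has a section that does not vanish at the image of $\zeta$. This proves (b).

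To prove (i), suppose that $R_s(\pp)$ has finitely many bihomogeneous generators. Consider the cone spanned by the bidegrees of those that do not vanish at $\zeta$. It is closed and rational, and by (b) it contains $(N+\epsilon,1)$ for all rational $\epsilon>0$. It therefore contains $(N,1)$. So some product of these generators has bidegree $(Nm,m)$ with $m>0$, contrary to (a).

To prove (ii), let $F\in\pp(\nn')^{(m)}$ be a form of degree $D>0$ that does not vanish identically on $V\times\mathbb A^{e-4}$. Write
\[F=\sum_\beta F_\beta(z_1,\dots,z_4)\,z_5^{\beta_5}\cdots z_e^{\beta_e},\]
and choose $\beta$ with $F_\beta|_V\ne0$ and $|\beta|$ maximal. The Hasse derivative of $F$ of multi-order $\beta$ restricts to $F_\beta|_V$ on $V\times\mathbb A^{e-4}$. Hence $F_\beta|_V$ vanishes to order at least $m-|\beta|$ at $\one$. By (c),
\[D\ge cNm+\sum_{j\ge5}\beta_j(n_j-cN).\]
Thus $D\ge cNm$. If equality holds, then $\beta=0$, and (a) gives $F(\zeta,0)=0$.

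It follows that every form in $\pp(\nn')^{(m)}$ of degree $D>0$ that is nonzero at $(\zeta,0)$ satisfies $D>cNm$. If the algebra were finitely generated, there would be an $\epsilon_0>0$ with $D\ge(cN+\epsilon_0)m$ for all such forms, since we need only check the generators. But by \eqref{order}, the forms in (b) lie in $\pp(\nn')^{(m)}$, where they have degree $c(N+\epsilon)m$. Taking $c\epsilon<\epsilon_0$ gives a contradiction.
\end{proof}

\section{Two families of obstructed triangles}\label{triangles}

Suppose that $m\Delta$ is a lattice triangle, and that $f$ is supported in $m\Delta$, vanishes to order at least $m$ at $(1,1)$, and is not divisible by $y-1$. The polynomial $f(x,1)$ has degree at most $m$, so after scaling
\begin{equation}\label{restr}
f(x,1)=(1-x)^m.
\end{equation}
To show that a triangle with $w\le1$ is obstructed, we must rule this out. Our first family is essentially the simplest case of the criterion of Gonz\'alez and Karu \cite[Thm.~1.2]{GK}.

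\begin{prop}\label{zero}
If $\chr k=0$, $0<s<1<s_L<2$ and $w\le1$, then $\Delta$ is obstructed.
\end{prop}

\begin{proof}
Let $f$ satisfy \eqref{restr}. The columns $i=0,1,m$ of $m\Delta$ contain no lattice points other than $(0,0)$, $(1,1)$ and $(m,sm)$. Hence
\[f=1-mxy+\cdots+(-1)^mx^my^{sm}.\]
The polynomial $\partial_yf(x,1)$ has degree at most $m$ and no constant term, and it vanishes to order at least $m-1$ at $x=1$. So it equals $\gamma x(1-x)^{m-1}$ for some $\gamma\in k$. The coefficient of $x$ gives $\gamma=-m$, and that of $x^m$ gives $\gamma=-sm$. This is impossible.
\end{proof}

For the second family we take $w=1$ and compare two charts along the curve $y=1$. Triangles with $w=1$ were first used for this purpose in positive characteristic by Kurano \cite{Ku25}, and the first non-moving curves of self-intersection zero over finite fields are due to Totaro \cite{Tot}. For the triangles below, the two charts are closed under taking $p$-th roots, which reduces the problem to a computation of order four.

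\begin{prop}\label{any}
Let $s\in(0,1/2)$ have denominator $d$, and let $s_L=s+2$ and $s_R=s-2$. Let $p=\chr k$. If $p>0$, assume that $p\nmid d$. If $p$ is odd, assume also that
\[(2s-1)(4s^3-2s^2+4s-1)\ne0\quad\text{in }k.\]
Then $\Delta$ is obstructed. In particular, this holds for $s=1/4$ if $p\ne2$, and for $s=1/3$ if $p\ne3,7$.
\end{prop}

The last assertion holds because the displayed product is $1/32$ for $s=1/4$ and $-7/81$ for $s=1/3$. Note that $d\ge3$. We set up the two charts and then prove two lemmas.

\begin{notation}
Work in $\cM=k[x^{\pm1}][[t]]$, and put
\[P=xt,\qquad Q=t,\qquad T=PQ,\qquad y=1-P+Q.\]
The order and the initial form of a series refer to $t$. Define
\[\eta_+=1-xy,\quad t_+=\frac{Q}{1-P},\qquad\eta_-=x^{-1}-1,\quad t_-=P,\]
so that $y-1=\eta_\pm t_\pm$. Let
\[\Sigma=\{(i,j)\in\NN^2:\ j<2i,\ \text{ or }\ j=2i\text{ and }d\mid i\}.\]
For $(i,j)\in\Sigma$, set
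\[e^\pm_{ij}=x^{\pm i}y^{\lceil\pm si\rceil}\,t_\pm^j.\]
The initial forms of $e^+_{ij}$ and $e^-_{ij}$ are $P^iQ^{j-i}$ and $P^{j-i}Q^i$. Every monomial of $\cM$ therefore occurs in exactly one of the two families, except for the powers $T^i$. These occur in both families if $d\mid i$, and in neither otherwise.

Let $A_\pm\subset\cM$ be the $t$-adic closure of the span of the $e^\pm_{ij}$. Let $R_\pm$ be the ring spanned by the monomials $x^{\pm i}y^l$ with $i\ge0$ and $\pm si\le l\le(\pm s+2)i$. These are the rings of the cones of $\Delta$ at its left and right vertices.
\end{notation}

\begin{lemma}\label{charts}
The spaces $A_\pm$ are subrings of $\cM$. If $f\in R_\pm$ vanishes to order at least $m$ at $(1,1)$, then $f/\eta_\pm^m\in A_\pm$.
\end{lemma}

\begin{proof}
We fix a sign and omit it. Put $\xi=xy$ for the sign $+$ and $\xi=x^{-1}$ for the sign $-$, so that $\xi\in R$ and $\eta=\pm(1-\xi)$. The $i$-th column of the cone has $2i+1$ lattice points if $d\mid i$, and $2i$ otherwise. Hence the elements $\eta^je_{ij}=x^{\pm i}y^{\lceil\pm si\rceil}(y-1)^j$, for $(i,j)\in\Sigma$, form a basis of $R$. Let $I_j\subset R$ be the ideal of elements divisible by $(y-1)^j$.

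The product $\xi e_{ij}$ equals either $e_{i+1,j}$ or
\[ye_{i+1,j}=e_{i+1,j}+\eta\,e_{i+1,j+1},\]
and both index pairs lie in $\Sigma$. Iterating this identity shows that $\xi A\subseteq A$. Since $\eta^{-j}I_j$ is spanned by the elements $\eta^{j'-j}e_{ij'}$ with $j'\ge j$, the space $A$ is the closure of the ring $\sum_j\eta^{-j}I_j$. So $A$ is a ring.

Now suppose that $f\in I_j$ vanishes to order at least $m>j$ at $(1,1)$. Setting $y=1$ in $f/(y-1)^j$ gives a polynomial in $x^{\pm1}$ divisible by $(1-x^{\pm1})^{m-j}$. As $\Sigma$ is stable under increasing $i$, there is $g\in I_j$ with $f-\eta^{m-j}g\in I_{j+1}$. This difference again vanishes to order at least $m$. By induction, $f\in\sum_{j\le m}\eta^{m-j}I_j$, which proves the second assertion.
\end{proof}

\begin{lemma}\label{constants}
Under the hypotheses of Proposition \ref{any}, $A_+\cap A_-=k$.
\end{lemma}

\begin{proof}
Suppose that $F\in A_+\cap A_-$ is not constant.

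\emph{Step 1.} We find a positive multiple $\nu$ of $d$, and elements $\psi_\pm\in A_\pm$ with initial form $T^\nu$, such that
\begin{equation}\label{psi}
\psi_+-\psi_-\equiv T^\nu(\kappa_1T+\kappa_2T^2)\pmod{t^{2\nu+5}}.
\end{equation}
Moreover, $\kappa_1=\kappa_2=0$ if $p=0$. If $p>0$, then $p\nmid\nu$, and $\kappa_j=0$ unless $p\mid\nu+j$.

If $p=0$, subtract from $F$ its term of order zero, which is a constant. A scalar multiple of the result serves as both $\psi_+$ and $\psi_-$.

Let $p>0$. Since $p\nmid d$, the condition $(pi,pj)\in\Sigma$ implies $(i,j)\in\Sigma$. So a monomial in the initial form of an element of $A_\pm$ that is a $p$-th power can be removed by subtracting a $p$-th power from $A_\pm$. Repeating this, we write
\[F=g_\pm^p+\psi_\pm,\qquad g_\pm,\psi_\pm\in A_\pm,\]
where either $\psi_\pm=0$ or no monomial in the initial form of $\psi_\pm$ is a $p$-th power. If $F$ is a $p$-th power in $\cM$, then both $\psi_\pm$ vanish, and the root of $F$ lies in $A_+\cap A_-$. After taking finitely many roots, we may assume that $F$ is not a $p$-th power. Then both $\psi_\pm$ are nonzero.

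We have $\psi_+-\psi_-=h^p$ with $h=g_--g_+$. The initial forms of $\psi_+$ and $\psi_-$ must therefore cancel. Their common value is a scalar multiple of $T^\nu$, with $d\mid\nu$ and $p\nmid\nu$, and we scale it to $T^\nu$. In particular, $h^p$ has order greater than $2\nu$. Write
\[h=h_++h_-+\sum_i\gamma_iT^i,\qquad h_\pm\in A_\pm,\]
with no summand of smaller order than $h$. Replace $\psi_+$ by $\psi_+-h_+^p$ and $\psi_-$ by $\psi_-+h_-^p$. The initial forms do not change, and now $\psi_+-\psi_-=\sum\gamma_i^pT^{pi}$. This gives \eqref{psi}.

\emph{Step 2.} Put $\lambda=s\nu\in\Z$. We show that \eqref{psi} forces the following equalities in $k$:
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_1&=4\lambda-2\nu,\\
\kappa_2&=(\nu-\lambda+1)(2\nu-2\lambda+3)-(2\lambda+1)(\lambda+3)-(\lambda^2-1)\kappa_1.
\end{aligned}
\end{equation}
If $(i,j)\in\Sigma$ and $j\ge2\nu$, then $(i-\nu,j-2\nu)\in\Sigma$ and $e^\pm_{ij}=e^\pm_{\nu,2\nu}e^\pm_{i-\nu,j-2\nu}$. So $\psi_\pm=e^\pm_{\nu,2\nu}a_\pm$, with $a_\pm\in A_\pm$ of initial form $1$. Multiplying \eqref{psi} by $y^\lambda T^{-\nu}$ gives
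\begin{equation}\label{eqn}
y^{2\lambda}(1-P)^{-2\nu}a_+\equiv a_-+y^\lambda(\kappa_1PQ+\kappa_2P^2Q^2)\pmod{t^5}.
\end{equation}
The elements $e^\pm_{ij}$ with $i\le j$ lie in $k[[P,Q]]$. Since $d\ge3$, the two families have no initial form in common in orders $1$ to $4$. By induction on $j$, \eqref{eqn} shows that for $j\le4$ only the $e^\pm_{ij}$ with $i\le j$ occur in $a_\pm$. We may therefore read \eqref{eqn} in $k[[P,Q]]/(P^3,Q^3)$.

In this quotient, only the indices $(0,0),(1,1),(2,2),(2,3)$ contribute. Put $q=Q/(1-P)$, so that $y=(1-P)(1+q)$ and the quotient is $k[P,q]/(P^3,q^3)$. Because $0<s<1/2$, we have
\begin{align*}
(e^+_{11},e^+_{22},e^+_{23})&=(1+q)\Bigl(P,\ \frac{P^2}{1-P},\ \frac{qP^2}{1-P}\Bigr),\\
(e^-_{11},e^-_{22},e^-_{23})&=(Q,\ Q^2,\ PQ^2).
\end{align*}
Set $U=(1-P)^{2\lambda-2\nu}$. The left side of \eqref{eqn} has the form
\[U(1+q)^{2\lambda}+(1+q)^{2\lambda+1}(\Theta_0+q\Theta_1),\]
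where $\Theta_0,\Theta_1\in k[P]/(P^3)$ and $P^2$ divides $\Theta_1$. The right side is $1+Z_1q+Z_2q^2$, where for some $\beta_j\in k$
\begin{align*}
Z_1&=\beta_1(1-P)+\kappa_1P(1-P)^{\lambda+1},\\
Z_2&=(1-P)^2(\beta_2+\beta_3P+\kappa_2P^2)+\lambda\kappa_1P(1-P)^{\lambda+1}.
\end{align*}
Comparing the coefficients of $1$, $q$ and $q^2$ in turn, we get
\[\Theta_0=1-U,\qquad Z_1=2\lambda+1-U+\Theta_1,\qquad Z_2=U+(2\lambda+1)Z_1-(\lambda+1)(2\lambda+1).\]
The second equation, read modulo $P^2$, gives $\beta_1=2\lambda$ and $\kappa_1=4\lambda-2\nu$. Divide the third equation by $(1-P)^2$ and take the coefficient of $P^2$:
\[\kappa_2-\lambda(\lambda-1)\kappa_1=\binom{2\nu-2\lambda+3}{2}+(2\lambda+1)\bigl(2\lambda-(\lambda-1)\kappa_1\bigr)-3(\lambda+1)(2\lambda+1).\]
This is the second formula in \eqref{kappa}.

\emph{Step 3.} If $p=0$, then $\kappa_1=2\nu(2s-1)\ne0$, contrary to Step 1. If $p=2$, then $\nu$ is odd and \eqref{kappa} gives $\kappa_2=\nu\ne0$, although $2\nmid\nu+2$. If $p$ is odd, then $\kappa_1=2\nu(2s-1)\ne0$, so $p\mid\nu+1$. In $k$ we then have $\nu=-1$ and $\lambda=-s$, and \eqref{kappa} gives
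\[\kappa_2=4s^3-2s^2+4s-1\ne0.\]
This is a contradiction, because $p\nmid\nu+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{any}]
We have $w=1$. The upper vertex of $\Delta$ is $(1/2,1+s/2)$, so $m\Delta$ is a lattice triangle only if $m=2r$ with $d\mid r$. Suppose that $f$ satisfies \eqref{restr}. Then $f_+=f$ lies in $R_+$, and $f_-=x^{-m}y^{-sm}f$ lies in $R_-$. By Lemma \ref{charts} and \eqref{restr}, $f_\pm/\eta_\pm^m$ is an element of $A_\pm$ with initial form $1$. It is a unit there, since $A_\pm$ is closed. Therefore
\[\frac{x^ry^{sr}(y-1)^{2r}}{f}=e^+_{r,2r}\frac{\eta_+^m}{f_+}=e^-_{r,2r}\frac{\eta_-^m}{f_-}\]
is a nonconstant element of $A_+\cap A_-$. This contradicts Lemma \ref{constants}.
\end{proof}

\section{Gorenstein curves in affine four-space}\label{bres}

In this section we prove Theorem \ref{four} and Corollary \ref{density}. The following description of the ideal is Bresinsky's \cite{Br75}. We include a short verification.

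\begin{lemma}\label{pfaff}
Let $\nn$ be given by \eqref{weights}, with $\gcd(\nn)=1$. Then $\pp(\nn)$ is generated by
\[f_i=z_i^{c_i}-z_{i-1}^{a_{i-1}}z_{i+2}^{b_{i+2}}\quad(i\in\Z/4),\qquad f_5=z_1^{a_1}z_3^{a_3}-z_2^{a_2}z_4^{a_4}.\]
The curve is Gorenstein of embedding dimension four, and $M$ has the basis
\[v_1=(c_1,0,-b_3,-a_4),\quad v_2=(-a_1,c_2,0,-b_4),\quad v_3=(-b_1,-a_2,c_3,0).\]
\end{lemma}

\begin{proof}
Let $J=(f_1,\dots,f_5)$. Expanding \eqref{weights} gives $c_1n_1=a_4n_4+b_3n_3$. By cyclic symmetry $f_1,\dots,f_4$ lie in $\pp$. So does $f_5$, whose exponent vector is $v_1+v_3$.

The ring $k[z]/(J,z_1)$ is spanned by the monomials $z_2^iz_3^jz_4^l$ with
\[i<c_2,\ \ j<c_3,\ \ l<a_4\qquad\text{or}\qquad i<a_2,\ \ j<b_3,\ \ a_4\le l<c_4.\]
There are $n_1$ of them, and $k[z]/(\pp,z_1)$ has dimension $n_1$. Thus $\pp=J+z_1\pp$, and $\pp=J$ by Nakayama's lemma. The generators have no linear terms, so the embedding dimension is four. Their exponent vectors generate $M$, and that of $f_4$ is $-v_1-v_2-v_3$. Hence $v_1,v_2,v_3$ is a basis.

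Up to sign, the $f_i$ are the submaximal Pfaffians of the skew-symmetric matrix with upper triangular part
\[\begin{pmatrix}
0&0&z_1^{a_1}&z_4^{a_4}&z_2^{b_2}\\
&0&z_2^{a_2}&z_3^{a_3}&z_4^{b_4}\\
&&0&0&z_3^{b_3}\\
&&&0&z_1^{b_1}\\
&&&&0
\end{pmatrix}.\]
As $\pp$ has height three, it is Gorenstein by the Buchsbaum--Eisenbud theorem \cite{BE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
In Notation \ref{setup}, take $(v,v_x,v_y)=(v_1,v_2,v_3)$. Eliminating $\tau$ from the inequalities $u+\tau v_1\ge0$ shows that the image of the orthant is defined by the three forms
\[\phi_L=\frac{u_2}{a_2},\qquad\phi_0=\frac{b_3u_1+c_1u_3}{a_1b_3+c_1a_3},\qquad\phi_R=\frac{a_4u_1+c_1u_4}{a_4b_1}.\]
On the vector $iv_2+lv_3=(-a_1i-b_1l,\ c_2i-a_2l,\ c_3l,\ -b_4i)$ they take the values $s_Li-l$, $l-si$ and $s_Ri-l$, with the slopes of \eqref{slopes}.

We always have $s_R<0<s<1<s_L$, and (i) says that $s_L<2$. By (ii) and Proposition \ref{zero}, $\Delta$ is obstructed. At $v^+=(c_1,0,0,0)$ we have $\phi_L=0$, $\phi_0=c_1s/a_1$ and $\phi_R=c_1/b_1$. So $\Phi(v^+)$ is the left side of (iii). Theorem \ref{general}(i) and Lemma \ref{pfaff} now give the result.
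\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Conditions (i)--(iii) depend continuously on the four ratios $b_i/a_i$, and they hold strictly in Example \ref{seven} with $h=3$. They therefore hold throughout $B\Pi$ for some open box $\Pi\subset(0,1)^8$ and every $B$.

As a polynomial, $n_2=c_3c_4a_1+a_3b_4b_1$ is irreducible, and $n_1$ does not involve $a_1$ or $b_1$. Thus $n_1$ and $n_2$ are coprime polynomials. Let $\rho_\ell$ be the proportion of tuples modulo a prime $\ell$ at which both vanish, so that $\rho_\ell=O(\ell^{-2})$. By the sieve of Ekedahl and Poonen \cite[Thm.~3.1]{Poo}, the tuples with $\gcd(n_1,n_2)=1$ have density $\prod_\ell(1-\rho_\ell)$ in large boxes with a corner at the origin. By inclusion and exclusion, the same holds in $B\Pi$. Each factor is nonzero, because $(n_1,n_2)=(12,11)$ in the example. Hence the density is positive.
\end{proof}

\section{Symmetric semigroups in arbitrary characteristic}\label{anychar}

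For $d\in\{3,4\}$, put $I=2d^2$, $\alpha=2d-1$ and $\beta=I+1$. The two lists of weights in Theorem \ref{stable} are
\[\nn=(2\alpha+\beta,\ \alpha\beta,\ 2I\alpha,\ I\beta).\]

\begin{proof}[Proof of Theorem \ref{stable}]
The vectors
\[v=(I,0,-1,-1),\qquad v_x=(-1,-\alpha,-1,2),\qquad v_y=(d,-d,d,-1)\]
lie in $M$. Their minor in the last three coordinates is $2d^2+4d-1=n_1$, and $\gcd(\nn)=1$, so they form a basis. The image of the orthant modulo $v$ is defined by
\[\phi_0=\frac{u_1+Iu_3}{d\beta},\qquad\phi_L=\frac{u_1+Iu_4}{d\alpha},\qquad\phi_R=\frac{u_2}{d}.\]
Evaluating on $iv_x+lv_y$ gives $s=1/d$, $s_L=s+2$ and $s_R=s-2$. Hence $w=1$, and $\Delta$ is obstructed in the stated characteristics by Proposition \ref{any}.

Here $\Phi=\phi_0+(\phi_L+\phi_R)/2$, and $\Phi(0,1,0,0)=1/(2d)$. So $N=2dn_2$, which is $570$ for $d=3$ and $1848$ for $d=4$. The degree of $z^{v^+}$ is $In_1$, namely $522$ and $1504$ respectively. Thus $\Phi(v^+)<1$, and Theorem \ref{general}(ii) applies.
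\end{proof}

To verify Example \ref{doubles}, we use the doubling construction of Rosales and Garc\'ia-S\'anchez \cite{RGS08}. Let $\Gamma=\langle n_1,\dots,n_4\rangle$ have Frobenius number $F$. Its canonical ideal is $K=\{j\in\Z:F-j\notin\Gamma\}$, which satisfies $K\subseteq\NN$ and $K+\Gamma\subseteq K$.

\begin{lemma}\label{canonical}
The four $n_i$ generate $\Gamma$ minimally. For $d=3$ we have $F=891$, and $K$ is minimally generated over $\Gamma$ by $0,75,388$. For $d=4$ we have $F=3131$, and the minimal generators are $0,420,1429$.
\end{lemma}

\begin{proof}
The following relations hold in $k[\Gamma]$:
\begin{align*}
z_3z_4&=z_1^I,&z_4^2&=z_1z_2^{2d-1}z_3,&z_2^dz_4&=z_1^dz_3^d,\\
z_3^{d+1}&=z_1^{I-d}z_2^d,&z_2^{2d-1}z_3^2&=z_1^{I-1}z_4,&z_2^{3d-1}&=z_1^{I+d-1}z_3^{d-2}.
\end{align*}
Their left sides generate a monomial ideal of $k[z_2,z_3,z_4]$ of colength
\[d+2(3d-1)+(d-1)(2d-1)=n_1.\]
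The quotient by this ideal is therefore $k[\Gamma]/(z_1)$. In particular no generator is redundant. The socle is spanned by $z_2^{d-1}z_4$, $z_2^{3d-2}z_3$ and $z_2^{2d-2}z_3^d$. Their degrees are $532,845,920$ for $d=3$, and $1749,2758,3178$ for $d=4$. Subtracting $n_1$ gives the pseudo-Frobenius numbers $f$ of $\Gamma$. The largest is $F$, and the differences $F-f$ are the minimal generators of $K$.
\end{proof}

\begin{proof}[Verification of Example \ref{doubles}]
Let $b>2N$ be odd, and put
\[\Gamma'=\{2j:j\in\Gamma\}\cup\{b+2j:j\in K\}.\]
Since $b>F$, this is a semigroup. For every integer $j$,
\[2j\notin\Gamma'\iff F-j\in K\iff(2F+b)-2j\in\Gamma'.\]
As $2F+b$ is odd, $\Gamma'$ is symmetric with Frobenius number $2F+b$. Because $b>n_i$ for all $i$, its minimal generators are the four numbers $2n_i$ and the three numbers $b+2j$, with $j$ a minimal generator of $K$. By Lemma \ref{canonical}, these are the two families in the example.
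\end{proof}

\section{Comparison with earlier examples}\label{comparison}

The examples of \cite{GNW,GK,Ku26} are space curves that are not complete intersections, so they are not Gorenstein. In He's weighted projective spaces \cite{He}, every weight after the third lies in the semigroup generated by the first three. The associated curves are thus isomorphic to such space curves. In Theorem \ref{four} all four generators are minimal, and the surface is cut out by a binomial with no linear term.

The weighted projective $3$-spaces of Gonz\'alez and Karu \cite{GK19} have two weights with a common multiple $D$ satisfying $D^3\le n_1n_2n_3n_4$; see \cite[Lem.~6.2]{He}. For $\langle7,11,12,17\rangle$ the product of the weights is $15708$, while every such $D$ is at least $77$. Their criterion therefore does not cover this curve.

In Kurano's example in positive characteristic \cite{Ku25}, the class group of the toric surface has torsion, and so the ideal is not prime. The surfaces of Proposition \ref{any} also have torsion in their class groups. In Section \ref{anychar} they appear as normalizations of hypersurfaces in weighted projective $3$-spaces, whose class groups are torsion free. This is what gives prime ideals.

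\section{Application to higher embedding dimensions}\label{application}

Let $\Gamma_1$ and $\Gamma_2$ be numerical semigroups with minimal generators $\nn$ and $\nn'$. Choose coprime positive integers $c'\in\Gamma_1$ and $c\in\Gamma_2$, neither of them a minimal generator of its semigroup. The semigroup generated by $\nn''=(c\nn,c'\nn')$ is called a \emph{gluing} of $\Gamma_1$ and $\Gamma_2$. It is minimally generated by $\nn''$, and it is symmetric if $\Gamma_1$ and $\Gamma_2$ are \cite{Del,RGS}.

\begin{lemma}\label{gluing}
If $R_s(\pp(\nn''))$ is Noetherian, then so are $R_s(\pp(\nn))$ and $R_s(\pp(\nn'))$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\pp=\pp(\nn)\subset k[z]$. Write $\pp''=\pp(\nn'')\subset k[z,z']$. Choose a monomial $z^\gamma$ with $\gamma\cdot\nn=c'$, and set
\[B=k[z][\tau]/(\tau^c-z^\gamma).\]
This ring is free over $k[z]$, with basis $1,\tau,\dots,\tau^{c-1}$. Since $c$ and $c'$ are coprime, the substitution $z_i\mapsto t^{cn_i}$, $\tau\mapsto t^{c'}$ embeds $B/\pp B$ in $k[t]$. So $\pp B$ is prime, and $\pp^{(m)}B$ is $\pp B$-primary by flatness.

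Let $\rho:k[z,z']\to B$ be the $k[z]$-algebra map with $\rho(z'_j)=\tau^{n'_j}$. Then $\rho^{-1}(\pp B)=\pp''$, and hence $\rho(\pp''^{(m)})\subseteq\pp^{(m)}B$. Following $\rho$ by the coefficient of $1$ gives a $k[z]$-linear retraction $k[z,z']\to k[z]$ that sends $\pp''^{(m)}$ into $\pp^{(m)}$. Also $\pp^{(m)}\subseteq\pp''^{(m)}$, because $\pp''\cap k[z]=\pp$. Thus $R_s(\pp)$ is a subring of $R_s(\pp'')$ and a direct summand of it as an $R_s(\pp)$-module. Such a subring of a Noetherian ring is Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $e\le3$, a Gorenstein monomial curve is a complete intersection \cite{Her}, and its symbolic Rees algebra is Noetherian.

Example \ref{seven} gives infinitely many curves with $e=4$ in characteristic zero. Example \ref{doubles} gives infinitely many with $e=7$ in each characteristic. Now glue a semigroup from the first family of Example \ref{doubles} to one from the second. By Lemma \ref{gluing}, the result is a symmetric semigroup with $e=14$ whose symbolic Rees algebra is non-Noetherian over every field. There are infinitely many choices for this gluing.

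Finally, glue any of these semigroups to $\Gamma_2=\NN$, with $c=2$ and $c'$ large and odd. This raises the embedding dimension by one. It preserves symmetry and, by Lemma \ref{gluing}, the failure of Noetherianity. Induction on $e$ proves (i), (ii) and (iii).
\end{proof}

\begin{thebibliography}{GNW94}

\bibitem[Br75]{Br75} H. Bresinsky, Symmetric semigroups of integers generated by 4 elements, \emph{Manuscripta Math.} 17 (1975), 205--219.

\bibitem[Br79]{Br79} H. Bresinsky, Monomial Gorenstein curves in $\mathbb A^4$ as set-theoretic complete intersections, \emph{Manuscripta Math.} 27 (1979), 353--358.

\bibitem[BE77]{BE} D. A. Buchsbaum and D. Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, \emph{Amer. J. Math.} 99 (1977), 447--485.

\bibitem[Cow84]{Cow} R. C. Cowsik, Symbolic powers and number of defining equations, in \emph{Algebra and its applications (New Delhi, 1981)}, Dekker, 1984, 13--14.

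\bibitem[Cut91]{Cut} S. D. Cutkosky, Symbolic algebras of monomial primes, \emph{J. Reine Angew. Math.} 416 (1991), 71--89.

\bibitem[Del76]{Del} C. Delorme, Sous-mono\"ides d'intersection compl\`ete de $\NN$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 9 (1976), 145--154.

\bibitem[GK16]{GK} J. L. Gonz\'alez and K. Karu, Some non-finitely generated Cox rings, \emph{Compos. Math.} 152 (2016), 984--996.

\bibitem[GK17]{GK19} J. L. Gonz\'alez and K. Karu, Examples of non-finitely generated Cox rings, arXiv:1708.09064.

\bibitem[GNW94]{GNW} S. Goto, K. Nishida and K. Watanabe, Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question, \emph{Proc. Amer. Math. Soc.} 120 (1994), 383--392.

\bibitem[GHM23]{GHM} E. Grifo, C. Huneke and V. Mukundan, Expected resurgence of ideals defining Gorenstein rings, \emph{Michigan Math. J.} 73 (2023).

\bibitem[He18]{He} Z. He, Mori Dream Spaces and blow-ups of weighted projective spaces, arXiv:1803.11536.

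\bibitem[Her70]{Her} J. Herzog, Generators and relations of abelian semigroups and semigroup rings, \emph{Manuscripta Math.} 3 (1970), 175--193.

\bibitem[IK22]{IK} T. Inagawa and K. Kurano, Some necessary and sufficient condition for finite generation of symbolic Rees rings, arXiv:2204.01889.

\bibitem[Kun70]{Kunz} E. Kunz, The value-semigroup of a one-dimensional Gorenstein ring, \emph{Proc. Amer. Math. Soc.} 25 (1970), 748--751.

\bibitem[Kur25]{Ku25} K. Kurano, Infinitely generated symbolic Rees rings of positive characteristic, arXiv:2508.04127.

\bibitem[Kur26]{Ku26} K. Kurano, Symbolic Rees algebras of space monomial primes of degree 5, arXiv:2601.15692.

\bibitem[Poo03]{Poo} B. Poonen, Squarefree values of multivariable polynomials, \emph{Duke Math. J.} 118 (2003), 353--373.

\bibitem[Rob85]{Rob} P. Roberts, A prime ideal in a polynomial ring whose symbolic blow-up is not Noetherian, \emph{Proc. Amer. Math. Soc.} 94 (1985), 589--592.

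\bibitem[RG08]{RGS08} J. C. Rosales and P. A. Garc\'ia-S\'anchez, Every numerical semigroup is one half of infinitely many symmetric numerical semigroups, \emph{Comm. Algebra} 36 (2008), 2910--2916.

\bibitem[RG09]{RGS} J. C. Rosales and P. A. Garc\'ia-S\'anchez, \emph{Numerical Semigroups}, Springer, 2009.

\bibitem[ST17]{ST} A. Sannai and H. Tanaka, Infinitely generated symbolic Rees algebras over finite fields, arXiv:1703.09121.

\bibitem[Tot09]{Tot} B. Totaro, Moving codimension-one subvarieties over finite fields, \emph{Amer. J. Math.} 131 (2009), 1815--1833.

\end{thebibliography}

\end{document}
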